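# Auxiliary Fields for Ultra-Multiplets: An Existence Criterion for Rigid 2D, (p,q) Supersymmetry

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

By counting the positive directions of the bosonic kinetic matrix on both sides of the light cone, and by a matching construction, we determine exactly which free 2D, (p,q) scalar multiplets admit a finite covariant set of auxiliary fields. In particular, $n$ copies of the N = 8 ultra-multiplet do so if and only if 8 divides $n$. The same count limits the maximal vector multiplet to nine off-shell supersymmetries and linearized 11D supergravity to seventeen, for any finite set of bosonic and fermionic auxiliary fields.

## 1. Introduction

Given an on-shell supermultiplet, one usually cannot tell whether finitely many auxiliary fields will close its algebra. A failed ansatz leaves open the possibility that a larger one succeeds. The 2D, N = 8 ultra-multiplet of Gates and Rana [1] is a good example. They obtained it and four parity-twisted versions on shell, and left the off-shell formulation open.

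Off-shell worldsheet representations have since been described by bifiltered Clifford modules [2] and by Adinkras [3,4,5]. These works do not decide which on-shell theories arise from them through an action. For scalar multiplets, the standard auxiliary fields suffice when the left and right complex structures commute [6]. The non-commuting case is handled by semichiral fields for (2,2) supersymmetry [7]. For (4,4) supersymmetry there are special finite constructions and others with infinitely many fields [8,9].

On the negative side, Siegel and Roček [10] and Rivelles and Taylor [11] gave counting arguments against covariant formulations of maximal theories with the full algebra off shell. Berkovits closed nine supersymmetries of 10D Yang–Mills theory and showed that his ansatz allows no more [12]. Hulík and Grassi [13] recently recovered this bound for algebraic bosonic auxiliary fields. That restriction matters. Within the same class the hypermultiplet allows only five supersymmetries [13], while the relaxed hypermultiplet [8], which has auxiliary fermions, realizes eight.

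Here we allow any finite set of auxiliary fields. For all free scalar multiplets with $p,q\ge1$, we show that a covariant off-shell formulation exists precisely when the right complex structures *can be rotated* so as to commute with the left ones. This is equivalent to a simple divisibility condition. Section 2 proves necessity and Section 3 constructs the auxiliary fields. Sections 4 and 5 treat the ultra-multiplets and higher dimensions. Throughout, actions are quadratic, transformations are linear and local with constant coefficients, and there are no central charges.

## 2. Inertia: A Light-Cone Derivation of the Obstruction

Let $X,\psi_+,\psi_-$ be real fields with $d$ components each, with Lagrangian

$$
\mathcal L_0=\tfrac12\,\partial_+X\cdot\partial_-X-\tfrac i2\,\psi_+\cdot\partial_-\psi_+-\tfrac i2\,\psi_-\cdot\partial_+\psi_- \tag{1}
$$

and supersymmetry variations

$$
\begin{aligned}
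D_{I+}X&=iL_I\psi_+, & D_{I+}\psi_+&=L_I^T\partial_+X, & D_{I+}\psi_-&=0,\\
D_{A-}X&=iR_A\psi_-, & D_{A-}\psi_-&=R_A^T\partial_-X, & D_{A-}\psi_+&=0.
\end{aligned}\tag{2}
$$

Here $1\le I\le p$ and $1\le A\le q$. The real matrices obey $L_IL_J^T+L_JL_I^T=2\delta_{IJ}$, and likewise for the $R_A$. Rotating the fermions, we set $L_p=R_q=1$. The other $L_I$ are then anticommuting orthogonal complex structures, as are the other $R_A$. On shell,

$$
\{D_{I+},D_{J+}\}=2i\delta_{IJ}\partial_+,\qquad \{D_{A-},D_{B-}\}=2i\delta_{AB}\partial_-,\qquad \{D_{I+},D_{A-}\}=0. \tag{3}
$$

A *finite off-shell formulation* adds finitely many real fields $Z$, of either statistics, subject to three conditions.

1. The Lagrangian is $\mathcal L_0+\mathcal L_{\rm aux}(Z)$, where the kinetic matrix of $\mathcal L_{\rm aux}$ and its inverse are polynomial in derivatives.
2. The action has supersymmetries satisfying (3) identically.
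3. These reduce to (2) when all field equations hold.

Whenever extra fields can be eliminated locally by their own field equations, leaving (1), completing the square gives the first condition. We call the formulation *covariant* if every field has a definite spin, integral for bosons and half-odd for fermions, and the action and variations respect spin.

We need some standard facts about the real Clifford algebra $\mathcal C_p$ generated by $p-1$ anticommuting square roots of $-1$ [14]. It is a matrix algebra over $\mathbb R$, $\mathbb C$ or $\mathbb H$, or a sum of two copies of one when $4\mid p$. Let $k_p$ be the dimension of this division algebra and $d_p$ that of an irreducible real module.

| $p$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| $d_p$ | 1 | 2 | 4 | 4 | 8 | 8 | 8 | 8 |
| $k_p$ | 1 | 2 | 4 | 4 | 4 | 2 | 1 | 1 |

The table continues by $d_{p+8}=16d_p$ and $k_{p+8}=k_p$. Irreducible complex modules have dimension $c_p=2^{\lfloor(p-1)/2\rfloor}$, which is $d_p$ or $d_p/2$. There are two of them for even $p$, distinguished by the product of the generators, and one for odd $p$.

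Since $\mathbb C\otimes\mathbb C=\mathbb C\oplus\mathbb C$, $\mathbb C\otimes\mathbb H=\mathbb C(2)$ and $\mathbb H\otimes\mathbb H=\mathbb R(4)$, every irreducible real module of the ordinary tensor product $\mathcal C_p\otimes\mathcal C_q$ has dimension

$$
d_{p,q}=\frac{d_p\,d_q}{\min(k_p,k_q)}. \tag{4}
$$

The irreducible complex modules have dimension $c_pc_q$. In both cases the restriction to either factor is isotypic, meaning a sum of copies of one irreducible module.

The *left blocks* of the multiplet are the isotypic components of $\mathbb R^d$ under $\mathcal C_p$. If $4\mid p$, they are the eigenspaces of $L_1\cdots L_{p-1}$. Otherwise $\mathbb R^d$ is the only block. *Right blocks* are defined in the same way from the $R_A$.

Now suppose that a finite off-shell formulation is given. Collect its bosons into $b$ and its fermions into $f$, and write

$$
\mathcal L=\tfrac12 b^TK_Bb+\tfrac i2 f^TK_Ff,\qquad Db=i\alpha f,\qquad Df=\beta b.
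$$

Put $\partial_+=iu$ and $\partial_-=iv$, and define

$$
H=\begin{pmatrix}K_B&0\\0&iK_F\end{pmatrix},\qquad Q=\begin{pmatrix}0&\alpha\\-i\beta&0\end{pmatrix}. \tag{5}
$$

For real momenta $H$ is Hermitian. Invariance of the action reads $K_B\alpha+\beta^\dagger K_F=0$, which is $HQ=Q^\dagger H$. So every $Q$ is self-adjoint for the form $H$. The algebra becomes

$$
\{Q_{I+},Q_{J+}\}=2u\,\delta_{IJ},\qquad \{Q_{A-},Q_{B-}\}=2v\,\delta_{AB},\qquad\{Q_{I+},Q_{A-}\}=0. \tag{6}
$$

On the bosons consider the operators

$$
J_{I+}=u^{-1}Q_{I+}Q_{p+}\quad(I<p),\qquad J_{A-}=v^{-1}Q_{A-}Q_{q-}\quad(A<q).
$$

For $uv\ne0$ they represent $\mathcal C_p\otimes\mathcal C_q$. They are skew-adjoint and square to $-1$, so they generate a finite group of isometries of $K_B$.

Average the standard inner product over this group. The form $K_B$ is then represented by a self-adjoint operator $h$ commuting with the group. Its positive spectral subspace $E(u,v)$ is a $\mathcal C_p\otimes\mathcal C_q$-module. If a maximal positive subspace is invariant under a subgroup, spectral projection maps it isomorphically onto $E(u,v)$ as a representation of that subgroup. We may therefore compute the $\mathcal C_q$-content of $E$ using any inner product invariant under the $J_{A-}$.

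Set $v=1$ and let $u$ pass through zero. The $J_{A-}$ remain regular, so averaging over their group alone gives a continuous family $h(u)$. We have

$$
K_B=u\,1_d\oplus K_{\rm aux}(u,1),
$$

where $K_{\rm aux}$ is invertible everywhere and so has constant signature. By Sylvester's law of inertia, exactly $d$ eigenvalues of $h(u)$ cross zero, all from negative to positive.

For small $u$, these $d$ eigenvalues are separated from the remaining positive and negative ones. The three spectral projectors are continuous. The characters of the corresponding representations are therefore continuous, and hence constant. At $u=0$ the crossing subspace consists of the solutions of the bosonic field equations. There (2) applies and gives $J_{A-}=R_A$. For small $\epsilon>0$ we obtain

$$
E(\epsilon,1)\;\cong\;E(-\epsilon,1)\oplus\mathbb C^d\qquad\text{as }\mathcal C_q\text{-modules}. \tag{7}
$$

Both spaces $E$ in (7) are modules of the larger algebra $\mathcal C_p\otimes\mathcal C_q$, so their $\mathcal C_q$-isotypic components have dimensions divisible by $c_pc_q$. Crossing $v=0$ exchanges the roles of $p$ and $q$. This proves the following statement.

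**(A)** *If a finite off-shell formulation exists, covariant or not, then $c_pc_q$ divides the dimension of every isotypic component of $\mathbb C^d$, under $\mathcal C_p$ and under $\mathcal C_q$.*

Suppose next that the formulation is covariant, with boson spins $s_a$. Each monomial in the $(a,b)$ entry of $K_B$, of $J_{I+}=\alpha_I\beta_p/\partial_+$, or of $J_{A-}$ has degree congruent to $s_a-s_b$ modulo 2. At real momentum these entries lie in $i^{s_a-s_b}\mathbb R$. Conjugation by ${\rm diag}(i^{s_a})$ thus makes all these matrices real, without affecting $X$. The derivation of (7) now holds over $\mathbb R$.

**(B)** *If a covariant finite off-shell formulation exists, then $d_{p,q}$ divides the dimension of every left and right block.*

## 3. The Off-Shell Representation

Assume the divisibility in (B). Let the left blocks have dimensions $a_id_{p,q}$ and the right blocks $b_jd_{p,q}$. Since $\sum a_i=\sum b_j$, there are nonnegative integers $m_{ij}$ with row sums $a_i$ and column sums $b_j$. Take the direct sum of $m_{ij}$ irreducible $\mathcal C_p\otimes\mathcal C_q$-modules of left type $i$ and right type $j$, with an invariant inner product.

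The two restrictions of this module are equivalent to those defined by the $L_I$ and the $R_A$. By polar decomposition, both equivalences can be chosen isometric. Composing them gives $g\in O(d)$ such that

$$
[L_I,R'_A]=0,\qquad R'_A=gR_Ag^T. \tag{8}
$$

The multiplet $(L,R')$ has the familiar off-shell form, but in general it differs from $(L,R)$. We shall impose the field equations of $(L,R)$ with Lagrange multipliers, which introduces a ghost copy of the spectrum. We then cancel that copy against $(L,R')$. The cancellation adapts the gluing of integral lattices through discriminant forms [15].

**Lattices.** Let $\mathcal P=\mathbb R[u,v]$ and $\mathcal S=\mathbb R[u^{\pm1},v^{\pm1}]$. Let $\mathcal A$ be the $\mathcal P$-algebra defined by (6). All modules are graded by weights in $(\frac12\mathbb Z)^2$. The elements $u,v,Q_+,Q_-$ have weights $(1,0),(0,1),(\frac12,0),(0,\frac12)$.

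A *lattice* is a free $\mathcal P$-module $M$ with a finite homogeneous basis $\phi_a$ and a symmetric bilinear form $G:M\times M\to\mathcal S$ of weight $(-1,-1)$, whose matrix has a polynomial inverse $H$. The $\phi_a$ are the fields and $G$ is the propagator. The field equations $\sum_bH_{ab}\phi_b$ form the dual basis, and they span

$$
M^\#=\{m\in M\otimes\mathcal S:\ G(m,M)\subset\mathcal P\}\subset M.
$$

We call $M/M^\#$, with its induced $\mathcal S/\mathcal P$-valued form, the *shell* of $M$. The lattice is *supersymmetric* if it is an $\mathcal A$-module with self-adjoint $Q$'s. Writing $Q\phi_a=\sum_bQ_{ab}\phi_b$, self-adjointness means $HQ=Q^TH$. The Appendix converts such a lattice into a real covariant action.

Equation (1) defines a lattice $M_0$. Its basis $X,\psi_+,\psi_-$ has weights $(0,0),(\frac12,0),(0,\frac12)$, and

$$
G_0={\rm diag}(1/uv,\;1/v,\;1/u).
$$

Its shell $\mathcal N$ is obtained by setting $uvX=v\psi_+=u\psi_-=0$. The variations (2) make $\mathcal N$ an $\mathcal A$-module with self-adjoint $Q$'s. We seek a supersymmetric lattice with this shell.

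**The commuting model.** Take fields $X',\psi'_\pm$ as above and $F'$ of weight $(\frac12,\frac12)$. Let $G={\rm diag}(1/uv,1/v,1/u,1)$ and

$$
\begin{aligned}
Q_{I+}(X',\psi'_+,\psi'_-,F')&=(L_I\psi'_+,\;uL_I^TX',\;L_IF',\;uL_I^T\psi'_-),\\
Q_{A-}(X',\psi'_+,\psi'_-,F')&=(R'_A\psi'_-,\;-R'_AF',\;vR_A'^TX',\;-vR_A'^T\psi'_+).
\end{aligned}\tag{9}
$$

The Clifford relations give the first two equations of (6), and (8) gives the third. Each matrix $QG$ is symmetric. This is therefore a supersymmetric lattice $M_c$, of the type found in [4,6]. Call its shell $\mathcal N'$.

**Doubling.** The span $M_+$ of $X,\psi_+$ in $M_0$ is a module over the subalgebra $\mathcal A_+$ generated by $\mathcal P$ and the $Q_{I+}$. Put

$$
\Pi=\mathcal A\otimes_{\mathcal A_+}M_+ .
$$

This is $\mathcal P$-free of rank $2^{q+1}d$, with basis obtained by applying ordered products of distinct $Q_{A-}$ to $X,\psi_+$. The natural $\mathcal A$-map $\Pi\to\mathcal N$ is onto, since $Q_{q-}X=\psi_-$. Its kernel $\Omega$ contains $uv\Pi$. Schanuel's lemma gives $\Omega\oplus M_0\cong\Pi\oplus M_0^\#$ over $\mathcal P$. Thus $\Omega$ is finitely generated, graded and projective, hence free [16].

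Write a star for the $\mathcal P$-dual, on which $Q$ acts by $(Q\lambda)(m)=\lambda(Qm)$. Each $\lambda\in\Omega^*$ extends uniquely to a map $\Pi\to\mathcal S$. Conversely, every map $\mathcal N\to\mathcal S/\mathcal P$ lifts to such a map, because $\Pi$ is free. Hence

$$
\Omega^*/\Pi^*\cong{\rm Hom}_{\mathcal P}(\mathcal N,\mathcal S/\mathcal P)\cong\mathcal N. \tag{10}
$$

The second isomorphism follows from the same argument applied to $M_0^\#\subset M_0$. It is induced by the form on $\mathcal N$, which is therefore nondegenerate. Both isomorphisms are $\mathcal A$-linear.

Give $M_1=\Pi\oplus\Omega^*$ the form

$$
G\big((m,\lambda),(m',\lambda')\big)=\lambda(m')+\lambda'(m),
$$

grading $\Omega^*$ so that $G$ has weight $(-1,-1)$. This is a supersymmetric lattice with $M_1^\#=\Omega\oplus\Pi^*$. By (10), its shell is $\mathcal N\oplus\mathcal N$ with the off-diagonal form. Taking sums and differences turns it into the orthogonal sum $\mathcal N\oplus\overline{\mathcal N}$, where the bar reverses the sign of the form.

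**Cancellation.** In $\overline{\mathcal N}\oplus\mathcal N'$, let $\Delta_0$ be the $\mathcal P$-span of the components of

$$
u(X+X'),\qquad \psi_++\psi'_+,\qquad v(X+g^TX'),\qquad \psi_-+g^T\psi'_-. \tag{11}
$$

The $Q_{I+}$ preserve the span of the first two expressions and annihilate the last two. Since $g^TR'_A=R_Ag^T$, the $Q_{A-}$ do the reverse. Thus $\Delta_0$ is an $\mathcal A$-submodule, and so is $\Delta=\Delta_0^\perp$.

We compute $\Delta$ weight by weight. With $\xi,\eta\in\mathbb R^d$, the homogeneous elements are of three kinds.

- An element $u^k(\xi\cdot X+\eta\cdot X')$ with $k\ge1$, or $u^k(\xi\cdot\psi_++\eta\cdot\psi'_+)$ with $k\ge0$, pairs with one expression in (11) to give $u^k(\eta-\xi)/v$. Its other pairings lie in $\mathcal P$. It belongs to $\Delta$ exactly when $\eta=\xi$, that is, when it belongs to $\Delta_0$.
- The corresponding elements built from $v$ and $\psi_-$ belong to $\Delta$ exactly when $\eta=g\xi$. Again this means that they belong to $\Delta_0$.
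- An element $\xi\cdot X+\eta\cdot X'$ belongs to $\Delta$ exactly when $\eta=\xi=g\xi$. Any two such elements have zero pairing.

So $\Delta$ is isotropic and contains $\Delta_0$. It follows that $\Delta\subset\Delta^\perp\subset\Delta_0^\perp=\Delta$, and hence $\Delta^\perp=\Delta$.

The lattice $M_2=M_1\oplus M_c$ has shell $\mathcal N\oplus\overline{\mathcal N}\oplus\mathcal N'$. In this shell, $\mathcal N\oplus\Delta$ and $\Delta$ are each other's orthogonal complements. Let $M\supset Y$ be their preimages in $M_2$. Both are $\mathcal A$-modules containing $M_2^\#$.

An element of $M_2\otimes\mathcal S$ pairing polynomially with $M_2^\#$ must lie in $M_2$. Therefore $G$ identifies $M$ with $Y^*$ and $Y$ with $M^*$. Dualizing a free presentation of $Y$ exhibits $M$ as the kernel of a map between finite graded free modules. Over a polynomial ring in two variables such a kernel is free, by Hilbert's syzygy theorem [16].

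Thus $M$ is a supersymmetric lattice with $M^\#=Y\subset M$. Its shell is $(\mathcal N\oplus\Delta)/\Delta=\mathcal N$. Its rank is that of $M_2$, namely $(2^{q+2}+4)d$.

**Separating the auxiliary fields.** Lift $X,\psi_\pm\in\mathcal N$ to homogeneous elements $e_a\in M$. Their Gram matrix equals $G_0$ modulo $\mathcal P$. Every entry has a weight with a negative component, and $\mathcal P$ vanishes in such weights. The Gram matrix is therefore exactly $G_0$, and the $e_a$ span a copy of $M_0$ with $M=M_0+M^\#$.

For $m\in M^\#$, the orthogonal projection $\sum G(m,e_a)(G_0^{-1})_{ab}e_b$ lies in $M_0$. Hence $M=M_0\oplus U$ orthogonally, and the graded summand $U$ is free. The shell splits accordingly, and $M_0$ already accounts for all of it, so $U^\#=U$. This says that the Gram matrix of $U$ and its inverse are both polynomial.

A homogeneous basis $Z$ of $U$ is thus a set of auxiliary fields. The variations reduce to (2) because $M/M^\#\cong\mathcal N$ is $\mathcal A$-linear. Exchanging left and right if necessary, and using (B) and the Appendix, we have proved our main result.

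**Theorem 1.** *For the multiplet (1), (2) with $p,q\ge1$, the following are equivalent.*

*(i) It has a covariant finite off-shell formulation.*

*(ii) The dimension of every left and right block is divisible by $d_{p,q}$.*

*(iii) Some $g\in O(d)$ makes every $gR_Ag^T$ commute with every $L_I$.*

*When they hold, $(2^{\min(p,q)+2}+1)\,d$ auxiliary fields suffice. The formulation can be chosen scale invariant, with no derivatives in $\mathcal L_{\rm aux}$.*

## 4. Ultra-Multiplets and Their Parity Twists

In real components, the basic ultra-multiplet of [1] has the form (1), (2) with $p=q=d=8$. The twisted versions TUM-I to TUM-IV insert $\gamma^3$ into the variations of some scalars, which only changes signs in the matrices. The following discussion applies to each version.

Take $n$ identical copies, and ask for off-shell closure of any chosen $p$ left and $q$ right supersymmetries. For odd $p$, and for $p=8$, the left module is isotypic of dimension $8n$. For $p=2,4,6$, a discarded supersymmetry supplies a complex structure anticommuting with $L_1\cdots L_{p-1}$. The two eigenspaces of this product in $\mathbb C^{8n}$ then have dimension $4n$ each. They give separate real blocks only for $p=4$.

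By Theorem 1, a covariant finite formulation exists exactly when $n$ is a multiple of the entry below.

| $q\backslash p$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| **1** | 1 | 1 | 1 | 1 | 1 | 1 | 1 | 1 |
| **2** | 1 | 1 | 1 | 1 | 1 | 1 | 2 | 2 |
| **3** | 1 | 1 | 1 | 1 | 1 | 2 | 4 | 4 |
| **4** | 1 | 1 | 1 | 1 | 2 | 4 | 8 | 8 |
| **5** | 1 | 1 | 1 | 2 | 2 | 4 | 8 | 8 |
| **6** | 1 | 1 | 2 | 4 | 4 | 4 | 8 | 8 |
| **7** | 1 | 2 | 4 | 8 | 8 | 8 | 8 | 8 |
| **8** | 1 | 2 | 4 | 8 | 8 | 8 | 8 | 8 |

Two conclusions survive without covariance. For $(8,8)$, statement (A) requires $64\mid8n$. For $n=1$, each of $(7,2)$, $(6,3)$ and $(5,4)$ has $c_pc_q=8$ and a complex isotypic component of dimension 4, so (A) excludes it. Every algebra with $p,q\ge2$ and $p+q\ge9$ contains one of these three or a mirror image.

**Corollary.** *With or without covariance, $n$ copies of an ultra-multiplet have a finite off-shell $(8,8)$ formulation if and only if $8\mid n$. One copy has a finite off-shell $(p,q)$ formulation if and only if $p+q\le8$ or $\{p,q\}=\{8,1\}$.*

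For eight copies, write $\mathbb R^{64}=\mathbb R^8\otimes\mathbb R^8$ and let $g$ exchange the factors. The construction uses $64\cdot1025=65{,}600$ auxiliary fields. Its ingredient (9) is the tensor-product multiplet of [4], with field content $(64,128,64)$. That multiplet alone does not solve the problem, because its left and right complex structures commute, while those of eight ultra-multiplets do not.

Theorem 1 also settles other cases. A $(16,16)$ multiplet with 128 scalars requires a multiple of 128 copies, and any such multiple suffices. For $p,q\le4$, condition (ii) always holds. Thus every free $(4,4)$ multiplet of the form (1), (2) has finitely many auxiliary fields, whatever the relative position of its two quaternionic structures.

## 5. Vector Multiplets and Supergravity

Gates and Rana observed that TUM-I is related to the maximal vector multiplet [1]. Our count extends to gauge theories of this kind.

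Consider a free theory in $D$-dimensional Minkowski space, supplemented by finitely many auxiliary fields as in Section 2. No covariance is required of these fields. Suppose that an $N$-dimensional real space $W$ of supersymmetries closes off shell up to gauge transformations. In the notation (5), at momentum $k$,

$$
HQ_\varepsilon=Q_\varepsilon^\dagger H,\qquad H\big(Q_\varepsilon^2-\Gamma_k(\varepsilon)\big)=0,\qquad \varepsilon\in W. \tag{12}
$$

Here $\Gamma_k(\varepsilon)\propto\bar\varepsilon\,\gamma\cdot k\,\varepsilon$ is positive definite for future timelike $k$. For spacelike $k$ it has equally many positive and negative directions on the full space of supersymmetries. We assume that $W$ has more than half the dimension of that space, so that $\Gamma_k$ is indefinite on $W$ at spacelike momenta.

By (12), the $Q_\varepsilon$ descend to the quotient by $\ker H$, where they obey exact Clifford relations. Let $\rho$ be the maximal rank of $K_B$, and let $\nu(k)$ count its positive eigenvalues. Choose a future timelike $k$ and a spacelike $k'$ at which the rank is $\rho$. We make three observations.

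First, take a $\Gamma_k$-orthonormal basis of $W$. The operators $Q_IQ_N$ with $I<N$ represent $\mathcal C_N$ by isometries. As in Section 2, there is an invariant maximal positive subspace. Hence $c_N\mid\nu(k)$, and so $d_N\mid2\nu(k)$.

Second, choose $\varepsilon,\varepsilon'\in W$ with $\Gamma_{k'}(\varepsilon)=1$ and $\Gamma_{k'}(\varepsilon')=-1$. On the bosonic quotient, $Q_\varepsilon Q_{\varepsilon'}$ is invertible and reverses the sign of $K_B$. Hence $2\nu(k')=\rho$.

Third, $d_N\mid\rho$. This is the usual component count [10], which we verify in our setting. Substitute $\partial=\tau k$, so that $K_B,K_F,\alpha,\beta$ are real polynomial matrices in $\tau$. Over the field $\mathbb R(\tau)$, the bosons modulo $\ker K_B$ have dimension $\rho$, and the operators $\alpha_I\beta_N/\tau$ represent $\mathcal C_N$ on them. The algebras $\mathbb C$ and $\mathbb H$ remain division algebras after extension to $\mathbb R(\tau)$, because their norms are sums of squares. Irreducible modules therefore still have dimension $d_N$.

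Together these observations give

$$
d_N\ \big|\ 2\big(\nu(k)-\nu(k')\big). \tag{13}
$$

Auxiliary fields do not contribute to this difference, because their kinetic matrix is invertible at every real momentum. For the other fields we use the mostly plus metric and transverse representatives modulo gauge transformations.

For an $r$-form, including a scalar, $K_B$ is $-k^2$ times the induced metric on $\Lambda^rk^\perp$. Its contribution is

$$
\binom{D-1}{r}-\binom{D-2}{r-1}=\binom{D-2}{r}.
$$

For a graviton, the form is $-k^2(\bar h_{ab}h^{ab}-|h^a{}_a|^2)$ on ${\rm Sym}^2k^\perp$. It has $\frac12D(D-1)-1$ positive directions at timelike momentum and $D-1$ at spacelike momentum. The difference is $\frac12D(D-3)$.

In each case we obtain the number of physical polarizations. The total is $8n$ for $n$ maximal vector multiplets, and $44+84=128$ for 11D supergravity. Since $d_{10}=32$, $d_{11}=64$, $d_{13}=128$ and $d_{18}=512$, equation (13) yields the following bounds.

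**Theorem 2.** *Allow any finite set of bosonic and fermionic auxiliary fields, and any real subspace of $N$ supersymmetries closing off shell up to gauge transformations.*

*(i) For $n$ free maximal vector multiplets in $2\le D\le10$, the cases $N\ge10$, $N\ge11$ and $N\ge13$ require $2\mid n$, $4\mid n$ and $8\mid n$, respectively. In particular, one multiplet allows at most nine.*

*(ii) Linearized 11D supergravity allows at most seventeen.*

The bound nine is attained by the construction of [12]. It also holds for linearized Yang–Mills theory with any compact simple gauge group, provided that the formulation respects constant gauge rotations. Indeed, the adjoint representation $\mathfrak g$ is absolutely irreducible. The fields of adjoint type thus form a space $\mathfrak g\otimes V$, with $H$ and $Q$ acting only on $V$, and $V$ gives a formulation with $n=1$.

## 6. Summary and Conclusion

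We have reduced the covariant auxiliary field problem for free 2D scalar multiplets to divisibility by the integer (4). The ultra-multiplet has no finite off-shell formulation by itself, while eight copies do. The same obstruction shows that auxiliary fermions and derivative terms cannot raise the bound of nine for the maximal vector multiplet.

Several questions remain. We do not claim that our number of auxiliary fields is minimal, and we have not required internal symmetries to extend off shell. The existence theorem concerns free theories. Section 5 gives only necessary conditions, so it leaves open whether seventeen is attained in 11D and whether eight vector multiplets suffice. Central charges and infinite sets of auxiliary fields lie outside our hypotheses.

## Appendix: Real Formulation with an Algebraic Auxiliary Action

We first remove derivatives from the auxiliary action. Let $G_U$ be the Gram matrix of $U$ and put $C=G_U(0,0)$, which is invertible. Write $G_U=(1+\mu)C$. The entry $\mu_{ab}$ has no constant term, and its weight is the weight of $Z_a$ minus that of $Z_b$. Ordering the fields by total weight makes $\mu$ strictly triangular.

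The binomial series $w=(1+\mu)^{-1/2}$ therefore terminates, and defines a homogeneous change of basis with polynomial inverse. Symmetry of $G_U$ gives $\mu C=C\mu^T$, so

$$
wG_Uw^T=w(1+\mu)wC=C.
$$

In the new basis the auxiliary kinetic matrix is the constant $C^{-1}$.

We next restore real fields in position space. Assign to a basis element of weight $(h_a,\bar h_a)$ the spin $h_a-\bar h_a$ and the dimension $h_a+\bar h_a$. It is a boson when these are integers and a fermion otherwise. Homogeneity implies that $H$ preserves statistics and that each $Q$ reverses it.

Put $m_a=\lfloor h_a+\bar h_a\rfloor$, and conjugate $H$ and all the $Q$'s by the unitary matrix ${\rm diag}(i^{m_a})$. This preserves Hermiticity, the relation $HQ=Q^\dagger H$, and (6). It leaves $X$ and $\psi_\pm$ unchanged. After the substitution $u=-i\partial_+$, $v=-i\partial_-$, an entry of total degree $\ell$ has acquired the phase $i^{m_a-m_b}(-i)^\ell$.

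| Block in (5) | Degree $\ell$ | Phase |
|---|---|---|
| $K_B$ | $2-m_a-m_b$ | real |
| $iK_F$ | $1-m_a-m_b$ | imaginary |
| $\alpha$ | $m_a-m_b$ | real |
| $-i\beta$ | $1+m_a-m_b$ | imaginary |

Thus $K_B,K_F,\alpha,\beta$ are real differential operators. They define an invariant action and variations obeying (3). Lorentz and scale covariance follow from the two gradings.
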